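# Strong solutions of non-negative stochastic equations with jumps: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palau and Pardo proved strong existence and uniqueness for non-negative, possibly exploding, jump equations whose compensated jumps preserve order and satisfy a ½-Hölder condition. We weaken both hypotheses and prove a converse: under the weaker hypotheses, a solution is strong if and only if it is not sticky at 0. For branching processes with immigration and competition in a Lévy environment, this gives an exact integral test for strong solvability. The test holds for every Lévy measure and every continuous non-decreasing branching rate that vanishes only at 0. We also show that for α-stable branching with a smooth rate, the equation is strongly solvable exactly when α ≤ 1 or the rate is non-decreasing.

## 1. The problem and previous results

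Let $B$ be a $d$-dimensional Brownian motion. Let $M$ and $N$ be Poisson random measures with Polish mark spaces $U,V$ and σ-finite intensities $ds\,\mu(dw)$ and $ds\,\nu(dv)$. The three are independent. Consider

$$X_t=X_0+\int_0^t b(X_s)ds+\int_0^t\sigma(X_s)\cdot dB_s+\int_0^t\!\!\int_U g(X_{s-},w)M(ds,dw)+\int_0^t\!\!\int_V h(X_{s-},v)\tilde N(ds,dv).\tag{1}$$

Finitely many Poisson measures are merged into $M$ and $N$ by taking disjoint unions of their mark spaces.

**Standing assumptions.** The coefficients are Borel, with $b(0)\ge0$, $\sigma(0)=0$, $h(0,\cdot)=0$, $x+h\in[0,\infty)$ and $x+g\in[0,\infty]$. The function
$$|b|+|\sigma|+\int(|g|\wedge1)\,d\mu+\int(|h|\wedge h^2)\,d\nu$$
is locally bounded on $[0,\infty)$.

Put $\tau_n=\inf\{t:X_t\ge n\}$. A *solution* is an adapted $[0,\infty]$-valued process that is càdlàg and satisfies (1) on each $[0,\tau_n]$, and equals $\infty$ from $\lim\tau_n$ on. It is *strong* if it is adapted to the augmented filtration of $X_0,B,M,N$. For $0\le y<x$ we write
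$$u=x-y,\qquad l=h(x,v)-h(y,v),\qquad g_n=g\wedge n.$$

**The theorem of Palau and Pardo** [PP, Theorem 1] gives a pathwise unique strong Markov solution under the following conditions, for each $n$ and $0\le y<x\le n$.

- **(P1)** $b=b_1-b_2$, with both continuous and $b_2$ non-decreasing, and
$$|b_1(x)-b_1(y)|+\int_W|g_n(x,w)-g_n(y,w)|\,d\mu\le r_n(u).$$
Here $\mu(U\setminus W)<\infty$, and $r_n$ is an *Osgood function*: non-decreasing, concave, with $\int_{0+}du/r_n(u)=\infty$.
- **(P2)** $x\mapsto x+h(x,v)$ is non-decreasing.
- **(P3)** $\sigma_k\ge0$ and $\sum_k|\sigma_k^2(x)-\sigma_k^2(y)|+\int(|l_n|\wedge l_n^2)\,d\nu\le C_nu$, where $l_n$ is $l$ computed with $h\wedge n$.

The other general criteria of this type are due to Fu–Li [FL], Li–Mytnik [LM], Dawson–Li [DL] and Li–Pu [LP]. All require order-preserving compensated jumps and a modulus of continuity. For the noise $\varphi(X_-)dL$, with $L$ spectrally positive α-stable, $1<\alpha<2$, and $\varphi$ non-decreasing, the best Hölder exponent is $1-1/\alpha$ [LM].

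Related results include the following.

- Komatsu [Ko] and Fournier [Fo] treat real-valued equations with two-sided stable noise. Xi–Zhu [XZ] treat multidimensional equations under Osgood-type conditions. We do not claim to contain these results.
- The bounded-variation condition of Nakao [Na] and Le Gall [LG] was extended to jump equations with a non-degenerate Brownian part in [BBO, XZZ].
- Ren [Re] needs no modulus for a positive non-decreasing coefficient when the noise is a stable subordinator.
- Sticky Brownian motion is not a strong solution of its equation [Ch, Wa, EP, Ba].

## 2. New results

A *modulus* is a non-decreasing function $\rho$ with $\rho(u)\ge u$ and $\int_{0+}du/\rho(u)=\infty$. For $y<x$ define
$$O(x,y)=\int(u+l)^-d\nu,$$
$$\Gamma_\rho(x,y)=\frac{|\sigma(x)-\sigma(y)|^2}{\rho(u)}+\int\Big(l^+\wedge\frac{(l^+)^2}{\rho(u)}+l^-\wedge\frac{(l^-)^2}{u}\Big)d\nu,$$
$$\Lambda(x,y)=\inf_{0\le\theta\le1}\Big\{\frac{|\sigma_\theta|^2}{u}+\int\frac{h_\theta^2}{u+|h(x,v)|+|h(y,v)|}\,d\nu\Big\}.$$
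Here $\sigma_\theta=\theta\sigma(x)+(1-\theta)\sigma(y)$, and $h_\theta$ is defined likewise. Extend these functions symmetrically, and by 0 on the diagonal. Write $\Gamma$ for $\Gamma_\rho$ when $\rho(u)=u$.

Thus $O$ measures the failure of (P2), $\Gamma_\rho$ measures the noise in the difference of two solutions, and $\Lambda$ measures the noise they share. Our hypotheses are:

- **(H1)** For each $n$ there are an Osgood function $r_n$ and a set $W_n$ with $\mu(U\setminus W_n)<\infty$ such that, for $0\le y<x\le n$,
$$b(x)-b(y)+\int_{W_n}|g_n(x,w)-g_n(y,w)|\,d\mu+2\,O(x,y)\le r_n(u).$$
- **(H2)** For each $[\delta,n]\subset(0,\infty)$ there are a modulus $\rho$, a constant $C$ and a finite measure $m$ such that, for $\delta\le y<x\le n$,
$$\Gamma_\rho(x,y)\le C+m([y,x])\,\Lambda(x,y).$$
- **(H3)** $b$ and $\sigma$ are continuous, and $\int(|l|\wedge l^2)\,d\nu\to0$ as $u\to0$, locally uniformly.

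Call a solution *non-sticky* if $b(0)\int_0^\infty 1_{\{X_s=0\}}ds=0$ almost surely.

**Theorem 1.**

1. *Under the standing assumptions alone, every strong solution is non-sticky.*
2. *Under (H1) and (H2), two non-sticky solutions with the same noise and initial value coincide. Moreover, a solution is strong if and only if it is non-sticky.*
3. *Assume (H1)–(H3). Suppose that $b(0)=0$, or that $\sup_{0<x\le1}\Gamma_\rho(x,0)<\infty$ for some modulus $\rho$. Then (1) has a strong solution for every initial value, pathwise uniqueness holds, and the solution is Markov.*

Section 9 shows that the theorem of [PP], and the non-Lipschitz criteria of [FL, LM, LP] for non-negative solutions, fall within the special case $O=0$, $m=0$ of part 3. The term $m\Lambda$ extends the Nakao–Le Gall condition to arbitrary jump kernels, with no Brownian part required.

Part 1 needs no continuity. For example, it shows that the sticky Lévy equation
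$$dX=1_{\{X_->0\}}dL+\kappa1_{\{X=0\}}dt,\qquad X_0=0,\quad\kappa>0,$$
has no strong solution that spends positive time at 0, for any spectrally positive Lévy process $L$ (compare [RU]).

### Branching in a Lévy environment

Consider
$$\begin{aligned}dX_t={}&b(X_t)dt+\sqrt{2c\gamma(X_t)}\,dB_t+\int_{(0,1)}\!\int_0^{\gamma(X_{t-})}\!z\,\tilde N^b(dt,dz,dw)\\&+\int_{[1,\infty]}\!\int_0^{\gamma(X_{t-})}\!z\,N^b(dt,dz,dw)+dJ_t+X_{t-}dS_t.\end{aligned}\tag{2}$$
The noises are independent, and the ingredients are as follows.

- $c\ge0$, and $N^b$ has intensity $dt\,\pi(dz)\,dw$ with $\int(1\wedge z^2)\pi(dz)<\infty$.
- $J$ is a driftless subordinator, and $S$ is a Lévy process with jumps $\ge-1$.
- $b$ is continuous, $b(0)\ge0$, and $b(x)-b(y)\le C_n(x-y)$ for $0\le y<x\le n$.
- $\gamma$ is continuous, $\gamma(0)=0$, and $\gamma>0$ on $(0,\infty)$.

The model of [PP] has $\gamma(x)=x$. Put
$$I(a)=2c+\int_{(0,1)}(z^2\wedge az)\,\pi(dz),$$
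and assume $I\not\equiv0$.

**Theorem 2.** *Let $\gamma$ be non-decreasing. Then (2) has a strong solution for every initial value if and only if*
$$b(0)=0\qquad\text{or}\qquad\int_{0+}\frac{a}{I(a)}\,\frac{d\gamma(a)}{\gamma(a)^2}=\infty.\tag{3}$$
*If (3) holds, so does pathwise uniqueness. If (3) fails, there is no strong solution started at 0.*

**Corollary.** *Let $L$ be a centred spectrally positive α-stable process, $1<\alpha<2$. Let $b$ be as above, and let $\varphi$ be continuous, non-decreasing and zero only at 0. Then $dX=b(X)dt+\varphi(X_-)dL$ has a non-negative strong solution for every initial value if and only if*
$$b(0)=0\qquad\text{or}\qquad\int_{0+}x^{\alpha-2}\varphi(x)^{-\alpha}dx=\infty.$$
*In that case pathwise uniqueness holds.*

So no modulus of continuity is needed away from 0. At 0 the Li–Mytnik exponent is optimal: the equation $dX=dt+X_-^\beta\,dL$, $X_0=0$, with $\beta>0$, has a non-negative strong solution if and only if $\beta\ge1-1/\alpha$.

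**Theorem 3.** *In (2), let $\pi(dz)=z^{-1-\alpha}dz$ with $0<\alpha<2$. Let $\gamma\in C^1([0,\infty))$ and let $b$ be locally Lipschitz.*

1. *If $\alpha\le1$, or if $\gamma$ is non-decreasing, then there is a pathwise unique strong solution for every initial value.*
2. *If $\alpha>1$ and $\gamma'(x_0)<0$, then there is no strong solution started at $x_0$.*

In this family, therefore, (P2) can be dropped exactly when $\alpha\le1$.

**Two statements in the literature.** In [LYZ, Section 3] it is stated that locally Lipschitz rates give a unique strong solution of the nonlinear branching equation. The proof of Theorem 3(2) is local, and it shows that this statement needs a further hypothesis, such as monotonicity of the jump rate. The rate $\gamma(x)=xe^{-x}$ with $x_0=2$ is a counterexample. This concerns strong solutions only, not uniqueness in law.

The preprint [ZX] asserts that weak uniqueness implies pathwise uniqueness for order-preserving pure-jump equations. Its proof lets the level tend to 0 inside the jump sums of Tanaka's formula without a dominating bound. That step can fail for infinite variation: it would rule out the sticky solutions given by Lemma 4(b) below. We do not use that assertion.

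## 3. Preliminaries

We write the proofs for deterministic $X_0=x_0$ and fix an integer $n>x_0$. For random $X_0$, restrict to $\{X_0<n\}$. All arguments also apply to solutions defined only up to $\tau_n$.

Given a solution $X$, let $Z$ be the right side of (1), stopped at $\tau_n$, with $g_n$ in place of $g$. Then $Z\ge0$ and $Z=X$ on $[0,\tau_n)$. Also, $\int|g_n|\,d\mu$ is bounded on $[0,n]$.

Write $D_af(x)=f(x+a)-f(x)-\nabla f(x)\cdot a$, and set
$$\mathcal Pf=bf'+\int[f(x+g_n)-f(x)]\,d\mu,\qquad\mathcal Qf=\tfrac12|\sigma|^2f''+\int D_hf\,d\nu.$$
Let $f\in C^2$ have bounded first and second derivatives, and let $\tau\le t\wedge\tau_n$ be a stopping time. Itô's formula gives
$$Ef(Z_\tau)=f(x_0)+E\int_0^\tau(\mathcal Pf+\mathcal Qf)(X_s)\,ds.\tag{4}$$

For two solutions $X,X'$ with the same noise and $\tau\le t\wedge\tau_n\wedge\tau_n'$, formula (4) holds for functions $G$ of the pair. In $\mathcal P$ and $\mathcal Q$ one replaces $b(x)$ by the vector $(b(x),b(y))$, and likewise $\sigma_k$, $g_n$ and $h$. Since $|\mathcal PG|\le C\|\nabla G\|_\infty$ and $E(Z_\tau+Z'_\tau)\le C$,
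$$E\int_0^\tau\mathcal QG(X_s,X'_s)\,ds\le C_{n,t}\|\nabla G\|_\infty.\tag{5}$$

We use three standard results.

- **(YW)** [YW, Ku2, BLP]. Given a solution, one can construct two solutions with a common noise and initial value that are conditionally independent given these inputs, each having the original joint law with the inputs. If the two coincide, the original solution is strong.
- **(EK)** [EK, Theorem 4.5.4]. Let $E$ be a compact metric space. Suppose a densely defined linear operator on $C(E)$ annihilates constants and satisfies the positive maximum principle. Then its martingale problem has a càdlàg solution for every initial law.
- **(K)** [Ku1, Theorem 2.3]. If $b$, $\sigma$, $\int|g|\,d\mu$ and $\int h^2d\nu$ are bounded, every càdlàg solution of the martingale problem for the generator of (1) has the law of a solution of (1).

## 4. Uniqueness among non-sticky solutions

The next estimate adapts Le Gall's idea [LG] of interpolating between two solutions. It needs no occupation density.

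**Lemma 1.** *For two solutions with the same noise, a finite measure $m$, and $\tau\le t\wedge\tau_n\wedge\tau'_n$,*
$$E\int_0^\tau m([X_s\wedge X'_s,\,X_s\vee X_s'])\,\Lambda(X_s,X'_s)\,ds<\infty.$$

*Proof.* Let $m_j\ge0$ be mollifications of $m$. Choose $\Phi_j$ on $\mathbb R$ with $\Phi_j''=m_j$ and $|\Phi_j'|\le m(\mathbb R)$, and set
$$G_j(x,y)=\int_{-2}^3\Phi_j(\theta x+(1-\theta)y)\,d\theta.$$
These functions are symmetric and convex, with uniformly bounded gradients.

Fix $x>y$, and put $z_\theta=y+\theta u$ and $\theta_a=(a-y)/u$. We have
$$D_{h_\theta}\Phi_j(z_\theta)=\int m_j(a)\big[(z_\theta+h_\theta-a)^+1_{\{\theta\le\theta_a\}}+(z_\theta+h_\theta-a)^-1_{\{\theta>\theta_a\}}\big]da$$
and
$$z_\theta+h_\theta-a=h_{\theta_a}+(\theta-\theta_a)(u+l).$$
If $-1<\theta_a<2$, the integral of the bracket over $\theta\in[-2,3]$ is therefore at least
$$\int_0^1\big(|h_{\theta_a}|-s|u+l|\big)^+ds\ \ge\ \frac{h_{\theta_a}^2}{2(|h_{\theta_a}|\vee|u+l|)},$$
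with the convention $0/0=0$. In the Brownian term substitute $a=z_\theta$. Together these give
$$\mathcal QG_j(x,y)\ge\frac12\int m_j(a)\,1_{\{-1<\theta_a<2\}}\Big\{\frac{|\sigma_{\theta_a}|^2}{u}+\int\frac{h_{\theta_a}^2}{|h_{\theta_a}|\vee|u+l|}\,d\nu\Big\}da.$$

The factor multiplying $m_j(a)$ is non-negative and lower semicontinuous in $a$, by Fatou's lemma. It is at least $\Lambda(x,y)$ for $a\in[y,x]$. Since $m_j(a)da\to m$ weakly,
$$\liminf_j\mathcal QG_j(x,y)\ge\tfrac12m([y,x])\Lambda(x,y).$$
Now apply (5) and Fatou's lemma. ∎

**Yamada–Watanabe functions.** Given a modulus $\rho$, choose $\phi_k\in C^2(\mathbb R_+)$ with $\phi_k(0)=\phi_k'(0)=0$ as follows: $\phi_k''$ has compact support in $(0,1/k)$, has integral 1, and satisfies $0\le\phi_k''\le1/\rho$. Then $0\le\phi_k'\le1$ and $u-1/k\le\phi_k(u)\le u$.

For $u>0$ and $a\ge-u$, Taylor's formula and the bound $u+sa\ge(1-s)u$ give
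$$0\le D_a\phi_k(u)\le|a|\wedge\frac{a^2}{u}.$$
For $a\ge0$, the last denominator can be replaced by $\rho(u)$. Also $D_a\phi_k(u)\to0$ as $k\to\infty$.

Take $a=|u+l|-u=l+2(u+l)^-$, so that $|a|\le|l|$. Then
$$\mathcal Q[\phi_k(|x-y|)]=R_k+2\phi_k'(u)\,O,\qquad R_k:=\tfrac12\phi_k''(u)|\sigma(x)-\sigma(y)|^2+\int D_a\phi_k(u)\,d\nu.$$
The bounds above and dominated convergence give
$$0\le R_k\le\Gamma_\rho,\qquad R_k\to0\ \text{pointwise}.\tag{6}$$

**Proof of Theorem 1(2).** Let $X,X'$ be non-sticky, with the same noise and initial value. Let $T$ be the first time $s$ at which $M$ has an atom outside $W_n$ and $X_{s-}\ne X'_{s-}$. Put $\tau=t\wedge T\wedge\tau_n\wedge\tau_n'$, and delete the jump at $T$ from $Z$ and $Z'$. Then (4) holds for the pair with the $\mu$-integral restricted to $W_n$ off the diagonal. All $\mu$-integrals in this proof are understood in this way.

Fix a small $\delta>0$ and take $\rho,m$ from (H2) for $[\delta,n]$. Let $\omega$ be convex and $C^2$, with $\omega=0$ on $[0,2\delta]$ and $\omega'=1$ on $[3\delta,\infty)$. Set
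$$z_k(x,y)=\tfrac12\big(x+y-\phi_k(|x-y|)\big),\qquad G=\omega\circ z_k.$$
Note that $0\le z_k-x\wedge y\le1/k$. By convexity of $\omega$, for $k>1/\delta$,
$$\mathcal QG\ge\omega'(z_k)\,\mathcal Qz_k\ge-\tfrac12R_k1_{\{x\wedge y\ge\delta\}}-O.$$

By (H2) and Lemma 1,
$$E\int_0^\tau\Gamma_\rho(X_s,X_s')1_{\{X_s\wedge X_s'\ge\delta\}}ds<\infty.$$
So by (6), the contribution of $R_k$ to (4) vanishes as $k\to\infty$. The function $O$ is bounded on $[0,n]^2$ by (H1).

Let $k\to\infty$ and then $\delta\to0$. The gradients of $G$ stay bounded, $G\to x\wedge y$ uniformly, and the drift term tends to $b(x\wedge y)1_{\{x\wedge y>0\}}$. Non-stickiness lets us drop this indicator. With $g_n,g_n'$ denoting the values at $X_s,X_s'$, we obtain
$$E[Z_\tau\wedge Z'_\tau]\ge x_0+E\int_0^\tau\Big\{b(X_s\wedge X_s')-O+\int\big[(X_s+g_n)\wedge(X'_s+g_n')-X_s\wedge X'_s\big]d\mu\Big\}ds.$$

Subtract twice this inequality from (4) for the function $x+y$. Since $|x-y|=x+y-2(x\wedge y)$, (H1) gives
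$$\psi(t):=E|Z_\tau-Z'_\tau|\le E\int_0^\tau r_n(|X_s-X'_s|)\,ds\le\int_0^tr_n(\psi(s))\,ds.$$
The last step is Jensen's inequality. Osgood's lemma gives $\psi=0$.

Hence $X=X'$ before $T\wedge\tau_n\wedge\tau'_n$. If this time is finite, the left limits agree there, so it is not $T$ and the jumps agree too. Thus $\tau_n=\tau_n'$ and $X=X'$ on $[0,\tau_n]$, for every $n$.

Non-stickiness is a property of the law, so (YW) shows that every non-sticky solution is strong. The converse is part 1, proved next. ∎

## 5. Strong solutions are non-sticky

We perturb the noise slightly, an idea used by Warren [Wa] for sticky Brownian motion, following Tsirelson. Let $X=\Phi(B,M,N)$ be a strong solution. For $0<\varepsilon<1$ put
$$B=\sqrt{1-\varepsilon}\,B^0+\sqrt\varepsilon\,B^1,\qquad B'=\sqrt{1-\varepsilon}\,B^0+\sqrt\varepsilon\,B^2,$$
$$N=N^0+N^1,\qquad N'=N^0+N^2.$$
The $B^i$ are Brownian motions, and the $N^i$ are Poisson measures with mark intensities $(1-\varepsilon)\nu$, $\varepsilon\nu$ and $\varepsilon\nu$. All are independent of each other and of $M$.

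Let $X'=\Phi(B',M,N')$. Both $X$ and $X'$ are solutions in the joint filtration. Formulas (4) and (5) hold for the pair with $\mathcal Q$ replaced by
$$\mathcal Q^\varepsilon=(1-\varepsilon)\mathcal Q+\varepsilon\mathcal Q_1+\varepsilon\mathcal Q_2,$$
where $\mathcal Q_i$ acts on the $i$-th variable only. A prime denotes the same functional evaluated at the primed noise.

**Lemma 2.** *As $\varepsilon\to0$:*

*(a) $E|\xi-\xi'|\to0$ for every integrable function $\xi$ of the noise.*

*(b) If $T\le t\wedge\tau_n$ is a stopping time of the noise and $\tau=T\wedge T'$, then*
$$E(T-\tau)+E|Z_\tau-Z'_\tau|+E\int_0^\tau|X_s-X'_s|\,ds\to0.$$

*The same holds if only the restriction of $N$ to a subset of $V$ is resampled.*

*Proof.* Part (a) is clear for bounded Lipschitz functions of finitely many values $B_s$, $M(A)$, $N(A)$, with $A$ of finite intensity. Such functions are dense in $L^1$, and the two noises have the same law, so (a) follows.

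For (b), apply (a) to $T$, to $Z_T$ and to each $Z_s$. It remains to use
$$E|Z_T-Z_\tau|\le C\big(E(T-\tau)+\sqrt{E(T-\tau)}\big)$$
and its primed version. This bound follows by splitting $h$ at $|h|=1$. ∎

**Proof of Theorem 1(1).** Take $T=t\wedge\tau_n$ and $\tau=T\wedge T'$. For $\delta>0$ define on $\mathbb R_+^2$
$$q=x+y+\delta,\qquad H_\delta=\frac{(x-y)^2}{q},\qquad K_\delta=\frac{(x-y)^2-\delta^2/4}{q}.$$
Their gradients are bounded uniformly in $\delta$.

*Step 1: algebra.* Let $(x,y)$ and $(x+a,y+a')$ lie in $\mathbb R_+^2$. Put $j=a+a'$ and $p=2y+\delta$. A star denotes the value at the second point, so $q_*=q+j$ and $p_*=p+2a'$. Each of $p,p_*,q,q_*$ is at least $\delta$.

For an affine function $A$, one has $D_{(a,a')}(A^2/q)=q_*(A_*/q_*-A/q)^2$. Since $x-y=q-p$, this gives
$$D_{(a,a')}H_\delta=\frac{e^2}{q^2q_*},\qquad D_{(a,a')}K_\delta=\frac{e^2-\delta^2j^2/4}{q^2q_*},\tag{7}$$
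where
$$e=2a'q-jp=2a'q_*-jp_*.$$

If $D_{(a,a')}K_\delta<0$, then $|e|<\delta|j|/2$. The two formulas for $e$ then give $\delta|j|<4|a'|(q\wedge q_*)$. Also $q\vee q_*\ge(x+y)\vee|a'|$. So for $x+y>0$,
$$(D_{(a,a')}K_\delta)^-\le\frac{4a'^2}{q\vee q_*}\le\frac{8a'^2}{x+y+|a'|},\qquad (D_{(a,a')}K_\delta)^-\le\frac{\delta j^2}{4(x+y)^2}.\tag{8}$$
By symmetry, the first bound also holds with $a$ in place of $a'$.

The corresponding bounds for the Brownian terms follow by replacing $(a,a')$ with $(sa,sa')$, dividing by $s^2$ and letting $s\to0$.

*Step 2: let $\delta\to0$.* For $y\le x$ and $x>0$ put
$$\Xi(x,y)=\frac{|\sigma(y)|^2}{x+y}+\int\frac{h(y,v)^2}{x+y+|h(y,v)|}\,d\nu.$$
Extend $\Xi$ symmetrically, with $\Xi(0,0)=0$.

If $a=0$ and $y\le x$, then $e=a'(2x+\delta)$, so (7) gives $D_{(0,a')}H_\delta\ge a'^2/(q+|a'|)$. All other terms of $\mathcal Q^\varepsilon H_\delta$ are non-negative. Hence $\liminf_{\delta\to0}\mathcal Q^\varepsilon H_\delta\ge\varepsilon\Xi$. By (5) and Fatou's lemma,
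$$E\int_0^\tau\Xi(X_s,X_s')\,ds<\infty.$$

By (8), $\mathcal Q_1K_\delta\ge0$ and $\mathcal Q_2K_\delta\ge0$. Also by (8), $(\mathcal QK_\delta)^-\le8\Xi$ and $(\mathcal QK_\delta)^-\to0$ pointwise. At the origin all these terms vanish. Therefore
$$\liminf_{\delta\to0}E\int_0^\tau\mathcal Q^\varepsilon K_\delta(X_s,X_s')\,ds\ge0.$$

Now $K_\delta\to H:=(x-y)^2/(x+y)$ uniformly, where $H(0,0)=0$. Off the origin $\nabla K_\delta\to\nabla H$, whereas $\nabla K_\delta(0,0)=(\frac14,\frac14)$. With the convention $\nabla H(0,0)=0$, formula (4) yields
$$\tfrac12b(0)\,E\int_0^\tau1_{\{X_s=X_s'=0\}}ds\le EH(Z_\tau,Z'_\tau)+E\int_0^\tau|\mathcal PH(X_s,X_s')|\,ds.\tag{9}$$

*Step 3: let $\varepsilon\to0$.* Since $0\le H\le|x-y|$, the first term on the right of (9) tends to 0 by Lemma 2(b).

Off the origin, both partial derivatives of $H$ are bounded in absolute value by $3|x-y|/(x+y)$. So on $\{s<\tau\}$ the drift part of $|\mathcal PH|$ is at most
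$$C\Big(1_{\{Z_s=0<Z_s'\}}+1_{\{Z_s>0\}}\Big(1\wedge\frac{|Z_s-Z'_s|}{Z_s}\Big)\Big).$$
This tends to 0 in mean. Indeed, Lemma 2(a) applies to $1_{\{Z_s=0\}}$ and to $Z_s$, and the law of $Z_s$ does not depend on $\varepsilon$.

The increment of $H$ under the jump $(g_n,g_n')$ is bounded both by $3(|g_n|+|g_n'|)$ and by $|x-y|+|g_n-g_n'|$. So the jump part of $|\mathcal PH|$ is at most
$$\int\Big\{3|g_n(X_s,w)-g_n(X_s',w)|+\big(6|g_n(X_s,w)|\big)\wedge|X_s-X_s'|\Big\}d\mu.$$
Apply Lemma 2(a) to $g_n(X_s,w)1_{\{s<T\}}$ for each $(s,w)$. Dominated convergence in $ds\,d\mu$ shows that this contribution also tends to 0.

By Lemma 2, the left side of (9) tends to $\frac12b(0)E\int_0^{t\wedge\tau_n}1_{\{X_s=0\}}ds$. This quantity is therefore 0 for all $t$ and $n$. ∎

## 6. Existence

**Lemma 3.** *Let $f_k\in C^2(\mathbb R_+)$, with $f_k''$ bounded and $|f_k'|\le1$. Suppose $f_k\to0$ uniformly and $f_k'\to1_{\{0\}}$ pointwise. Then for every solution and every $\tau\le t\wedge\tau_n$,*
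$$b(0)\,E\int_0^\tau1_{\{X_s=0\}}ds=-\lim_kE\int_0^\tau\mathcal Qf_k(X_s)\,ds.$$

*Proof.* On $[0,n]$, $\mathcal Pf_k\to b(0)1_{\{0\}}$ boundedly. Apply (4). ∎

**Proof of Theorem 1(3).**

*Step 1: solutions are non-sticky.* This is trivial if $b(0)=0$. Otherwise $\Gamma_\rho(\cdot,0)$ is bounded on $(0,1]$ by hypothesis, and on $[1,n]$ by the standing assumptions. For $f_k(x)=x-\phi_k(x)$ we have $-\mathcal Qf_k(x)=R_k(x,0)$. Lemma 3 and (6) show that every solution is non-sticky up to $\tau_n$, whatever the coefficient $g$. Pathwise uniqueness follows from part 2.

The hypothesis at the boundary is used only in this step.

*Step 2: local weak solutions.* Choose a continuous $\chi$ with $1_{[0,n]}\le\chi\le1_{[0,2n]}$. Consider the coefficients
$$b-\int(h-n)^+d\nu,\qquad\sigma,\qquad g_n1_{W_n},\qquad h\wedge n,$$
each evaluated at $x\wedge n$ and multiplied by $\chi(x)$.

These are continuous in $x$, with values in $\mathbb R$, $\mathbb R^d$, $L^1(\mu)$ and $L^2(\nu)$ respectively. For $g_n1_{W_n}$, use (H1) and the continuity of $b$. For the others, use (H3) and the fact that $\nu\{h(x,\cdot)>n\}$ is bounded on $[0,n]$.

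The jumps preserve $[0,3n]$. The associated generator maps $C^2([0,3n])$ into $C([0,3n])$ and annihilates constants. It satisfies the positive maximum principle; at 0 this uses $b(0)\ge0$, $\sigma(0)=0$ and $h(0,\cdot)=0$. By (EK) and (K), the equation with these coefficients has a solution for every initial law on $[0,3n]$.

Stop this solution at $\tau_n$ and add $\iint(h(X_{s-},v)-n)^+N(ds,dv)$. This changes the path only at $\tau_n$. The result solves (1) up to $\tau_n$, with $g_n1_{W_n}$ in place of $g$.

*Step 3: patching.* By Step 1 and part 2, this local solution is an adapted function of its initial value and the noise. The atoms of $M$ outside $W_n$ occur at a finite rate. At each such atom before $\tau_n$, perform the jump $g_n$ and restart with the shifted noise, which is independent of the past. Finally, replace $g_n$ by $g$ in the jump at $\tau_n$. This gives a strong solution of (1) up to $\tau_n$.

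By uniqueness these solutions are consistent in $n$. Set $X=\infty$ from $\lim\tau_n$ on.

The process $X_{t+\cdot}$ is a non-sticky solution started at $X_t$, hence a function of $X_t$ and the noise increments after $t$. This is the Markov property. By Itô's formula, the generator is $\mathcal P+\mathcal Q$ with $g$ in place of $g_n$. ∎

For equation (2) and for the Corollary, $g_n$ is continuous in $L^1(\mu)$, so Step 2 applies with $W_n=U$. Solutions up to each $\tau_n$ therefore exist in all our negative results. By (YW), pathwise uniqueness fails for these local solutions.

## 7. Proof of Theorem 2 and the Corollary

To write (2) in the form (1), make the following assignments.

- The branching jumps $z<1$ and the jumps of $S$ of absolute size at most ½ go into $h$.
- All other jumps go into $g$.
- The linear drift coming from $S$ goes into $b$.

Let $U\setminus W_n$ consist of the large jumps of $S$ and the branching marks with $z\ge1$ and $w\le\max_{[0,n]}\gamma$. On $W_n$, the coefficient $g$ does not depend on $x\in[0,n]$. Condition (H3) holds because $\gamma$ is continuous.

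For $y<x$,
$$O\le(\gamma(y)-\gamma(x))^+\!\int_{(u,1)}\!z\,\pi(dz),\qquad\Gamma\le|\gamma(x)-\gamma(y)|\frac{I(u)}u+Cu,\qquad\Lambda\ge(\gamma(x)\wedge\gamma(y))\frac{I(u)}{3u}.\tag{10}$$
The second bound uses $(\sqrt a-\sqrt{a'})^2\le|a-a'|$. The third keeps only the branching Brownian term and the marks $w\le\gamma(x)\wedge\gamma(y)$, and uses $z^2/(u+2z)\ge\frac13(z\wedge z^2/u)$.

Now let $\gamma$ be non-decreasing. Then $O=0$, so (H1) holds. Condition (H2) holds on $[\delta,n]$ with $m=3\,d\gamma/\gamma(\delta)$. It remains to decide stickiness. Put $\eta(da)=d\gamma(a)/\gamma(a)^2$.

**Lemma 4.** *Suppose $b(0)>0$. Let $g$ be any coefficient satisfying the standing assumptions.*

*(a) If $\int_{0+}aI(a)^{-1}\eta(da)=\infty$, then every solution is non-sticky.*

*(b) If this integral is finite, then no solution started at 0 is non-sticky.*

*Proof.* Write $\mathcal Q=\gamma\mathcal A+\mathcal E$, where
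$$\mathcal Af=cf''+\int_{(0,1)}D_zf\,\pi(dz)$$
and $\mathcal E$ is the part due to $S$. For $\tau\le t\wedge\tau_n$ put
$$F(a)=E\int_0^\tau\gamma(X_s)1_{\{X_s<a\}}ds.$$
By Fubini's theorem,
$$\int_0^\delta F(a)\,\eta(da)=E\int_0^\tau1_{\{X_s>0\}}\Big(1-\frac{\gamma(X_s)}{\gamma(\delta)}\Big)^+ds\le t.\tag{11}$$

(a) Take $f_a(x)=\frac a3\big[1-((1-x/a)^+)^3\big]$. Then $0\le f_a'\le1$, $|f_a''|\le2/a$, and $f_a$ is constant on $[a,\infty)$. Hence
$$-\mathcal Af_a(x)\le1_{\{x<a\}}\frac{I(a)}a,\qquad|\mathcal Ef_a|\le Ca.$$
If the solution is not non-sticky, Lemma 3 gives $\liminf_{a\to0}F(a)I(a)/a>0$ for some $\tau=t\wedge\tau_n$. Then (11) forces the integral in (a) to be finite.

(b) Take $n=1$ and $f_a(x)=a(1-e^{-x/a})$. Since $e^{-s}-1+s\ge(s\wedge s^2)/3$,
$$-\mathcal Af_a(x)\ge1_{\{x<a\}}\frac{I(a)}{9a}.$$
Also $\mathcal Ef_a\le0$ by concavity, and $\mathcal Pf_a\le C$ on $[0,1]$, uniformly in $a$. As $f_a\ge0=f_a(X_0)$, formula (4) gives
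$$F(a)\le9C\,\frac a{I(a)}\,E\tau$$
for every bounded stopping time $\tau\le\tau_1$.

Choose $\delta<1$ with $9C\int_0^\delta aI(a)^{-1}\eta(da)\le\frac14$. Choose $\delta'\in(0,\delta)$ with $\gamma(\delta')=\gamma(\delta)/2$. Let $\tau=1\wedge\inf\{s:X_s\ge\delta'\}$, which is positive by right-continuity. Then (11) gives
$$\tfrac12E\int_0^\tau1_{\{X_s>0\}}ds\le\tfrac14E\tau.$$
Hence $E\int_0^\tau1_{\{X_s=0\}}ds\ge\frac12E\tau>0$. ∎

If (3) holds, Lemma 4(a), or the condition $b(0)=0$, replaces Step 1 of Section 6. Steps 2 and 3 then give a pathwise unique strong solution. If (3) fails, Lemma 4(b) and Theorem 1(1) exclude a strong solution started at 0. This proves Theorem 2. ∎

**Proof of the Corollary.** After rescaling $\varphi$, take $h=\varphi(x)z$ and $\nu(dz)=z^{-1-\alpha}dz$ on $(0,\infty)$. Conditions (H1) and (H3) are clear. On $[\delta,n]$, scaling gives
$$\Gamma=C(\varphi(x)-\varphi(y))^\alpha u^{1-\alpha},\qquad\Lambda\ge\int_0^\infty\frac{\varphi(\delta)^2z^2}{u+2\varphi(n)z}\,\nu(dz)=C'u^{1-\alpha},$$
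with $C'>0$. So (H2) holds with $m$ a multiple of $d\varphi$.

Moreover, $\mathcal Qf=\gamma\int_0^\infty D_zf\,\nu(dz)$ with $\gamma=\varphi^\alpha$. The proof of Lemma 4 therefore applies with
$$I(a)=\int_0^\infty(z^2\wedge az)\,\nu(dz)=Ca^{2-\alpha}.$$
Finally,
$$\int_0^1a^{\alpha-1}\eta(da)=(\alpha-1)\int_0^1x^{\alpha-2}\Big(\frac1{\gamma(x)}-\frac1{\gamma(1)}\Big)dx.$$
So the two integral tests agree, and we conclude as for Theorem 2. ∎

## 8. Proof of Theorem 3

**Part 1.** Since $\gamma$ is locally Lipschitz, (10) shows that $\Gamma$ is bounded on $[0,n]^2$. If $\gamma$ is non-decreasing, then $O=0$. If $\alpha\le1$, then $O\le C_nu\log(e+1/u)$, which is an Osgood function. In both cases Theorem 1(3) applies.

**Part 2.** Suppose $X$ is a strong solution started at $x_0$. Note that $x_0>0$, because $\gamma'(0)\ge0$. Choose $\kappa>0$ and a compact interval $\mathcal I\subset(0,n)$ with $x_0$ in its interior, on which $\gamma\ge\kappa$ and $\gamma'\le-\kappa$. Let $T>0$ be the minimum of 1 and the exit time of $X$ from $\mathcal I$.

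Construct $X'$ as in Section 5, but resample only the branching jumps with $z<1$. Put $\tau=T\wedge T'$. In this section $x,y\in\mathcal I$, the difference $u=x-y$ may have either sign, and constants do not depend on $\varepsilon$.

We use a smoothing of Komatsu's test function $|u|^{\alpha-1}$ [Ko]:
$$f(u)=\int_0^\infty(1-\cos\xi u)\,e^{-\varepsilon\xi}\xi^{-\alpha}d\xi.$$
The derivative $f'(u)$ is a constant multiple of $\operatorname{Im}(\varepsilon-iu)^{\alpha-2}$. Also $|\cos\xi u-\cos\xi u'|\le2\wedge\xi|u-u'|$. Hence
$$|f(u)-f(u')|\le C|u-u'|^{\alpha-1},\qquad|f^{(k)}(u)|\le C(\varepsilon+|u|)^{\alpha-1-k}\quad(k=1,2).\tag{12}$$

Define the positive constants
$$k_1=\int_0^\infty(1-\cos z)z^{-1-\alpha}dz,\qquad k_2=\int_0^\infty(z-\sin z)z^{-1-\alpha}dz.$$
For $\xi>0$ we have $\int_0^\infty(e^{\pm i\xi z}-1\mp i\xi z)z^{-1-\alpha}dz=-(k_1\pm ik_2)\xi^\alpha$. Fubini's theorem gives the exact identity
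$$\int_0^\infty D_{\pm z}f(u)\,z^{-1-\alpha}dz=\operatorname{Re}\frac{k_1\pm ik_2}{\varepsilon-iu}=\frac{k_1\varepsilon\mp k_2u}{\varepsilon^2+u^2}.\tag{13}$$

The small branching jumps change $X-X'$ by $\pm z$ at rate $\lambda_\pm z^{-1-\alpha}dz$, where
$$\lambda_+=(1-\varepsilon)(\gamma(x)-\gamma(y))^++\varepsilon\gamma(x),\qquad\lambda_-=(1-\varepsilon)(\gamma(x)-\gamma(y))^-+\varepsilon\gamma(y).$$
These satisfy
$$\lambda_+-\lambda_-=\gamma(x)-\gamma(y),\qquad2\kappa\varepsilon\le\lambda_++\lambda_-\le C(\varepsilon+|u|).$$
If $z$ ranged over all of $(0,\infty)$, then by (13) their contribution to the generator applied to $f(x-y)$ would be
$$\frac{k_1\varepsilon(\lambda_++\lambda_-)-k_2u(\gamma(x)-\gamma(y))}{\varepsilon^2+u^2}\ \ge\ \kappa\min(2k_1,k_2)=:c_0>0.$$

By (12), everything else is bounded in absolute value by $C(\varepsilon+|u|)^{\alpha-1}$:

- Removing the range $z\ge1$ from (13) costs at most $C(\lambda_++\lambda_-)(1+|f'(u)|)$.
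- The drift contributes at most $C|uf'(u)|$.
- The Brownian terms and the small jumps of $S$ contribute at most $Cu^2\sup_{|u'|\ge|u|/2}|f''(u')|$. Here we use that $\sqrt\gamma$ is Lipschitz on $\mathcal I$.
- The large branching jumps, truncated at $n$, affect exactly one of the two solutions at rate at most $C|u|$.
- The large jumps of $S$ have finite rate and, after truncation, change $u$ by at most $C|u|$.
- The jumps of $J$ do not change $u$.

Formula (4) for the pair now gives
$$C\,E|Z_\tau-Z'_\tau|^{\alpha-1}\ \ge\ Ef(Z_\tau-Z_\tau')\ \ge\ c_0E\tau-C\,E\int_0^\tau(\varepsilon+|X_s-X'_s|)^{\alpha-1}ds.$$
Let $\varepsilon\to0$. Lemma 2 gives $0\ge c_0ET>0$, a contradiction. ∎

## 9. The earlier criteria as special cases

**Palau–Pardo.** Condition (P2) gives $O=0$, so (P1) implies (H1). Since $\sigma_k\ge0$, (P3) gives $|\sigma(x)-\sigma(y)|^2\le C_nu$.

Let $V_n=\{v:h(n,v)>1\}$, a set of finite measure, and let $x\le n$.

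- Off $V_n$, (P2) gives $|h(x,v)|\le n+1$. So (P3) at level $n+1$ gives $\int_{V\setminus V_n}l^2d\nu\le Cu$.
- On $V_n$, (P2) gives the integrable bound $|h(x,v)|\le n+h(n,v)$. By (P3), $h$ is continuous in measure, hence continuous in $L^1(V_n)$.

Thus (H3) holds and $\Gamma$ is bounded on $[0,n]^2$. Theorem 1(3) applies with $m=0$.

**Fu–Li, Li–Mytnik and Li–Pu.** These criteria assume (P2), a drift condition implying (P1), and $|\sigma(x)-\sigma(y)|^2\le C\rho(u)$. They have either $l\ge0$ or $\rho(u)=u$. Our normalisation $\rho(u)\ge u$ is harmless: replacing a non-decreasing $\rho(u)$ by $\rho(u)\vee u$ preserves the divergence of $\int_{0+}du/\rho$.

The jump part of $\Gamma_\rho$ is then $\int|l|\wedge(l^2/\rho(u))\,d\nu$. It is bounded in each of their cases.

- If $\int(|l|\wedge l^2)\,d\nu\le C\rho(u)$, this is immediate.
- Suppose $|l|\le\rho(u)^pf(v)$, where we may take $p\le\frac12$. Their index conditions give $\int(f\wedge f^\beta)\,d\nu<\infty$ for $\beta=1/(1-p)$. Then
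$$|l|\wedge\frac{l^2}{\rho}\le|l|\wedge\big(|l|^\beta\rho^{1-\beta}\big)\le C(f\wedge f^\beta).$$
- In the critical stable case of [LM], the integral equals $C|\varphi(x)-\varphi(y)|^\alpha\rho(u)^{1-\alpha}$, which is bounded by their hypothesis.

Again Theorem 1(3) applies with $O=0$ and $m=0$.
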